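\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SOL}{\ensuremath{\mathrm{CMSO}^{\mathrm{sol}}}}

\title{Local Separability and Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fomin, Lokshtanov, Saurabh and Thilikos proved that CMSO-definable, linear-separable, contraction-bidimensional problems have linear kernels on apex-minor-free graphs. They asked for general logical and combinatorial conditions that give polynomial kernels on all $H$-minor-free graphs. We provide such conditions, and bidimensionality is not among them. We consider problems defined in first-order logic with CMSO quantification over subsets of the solution, for which two solutions can be spliced along any set that meets all short paths between the two sides. If feasible solutions can be found and recognized efficiently, every such problem has an annotated kernel with $\cO(k)$ vertices on $H$-minor-free graphs, for every $H$. For approximable minimization problems we obtain polynomial size on $H$-topological-minor-free graphs. We also show that the original theorem is false on $K_9$-minor-free graphs unless $\mathsf{P}=\mathsf{NP}$.
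\end{abstract}

\noindent{\bf Keywords:} Kernelization, Meta-theorems, Graph minors, Bidimensionality

\section{Introduction}

Bidimensionality theory \cite{DFHT} derives algorithms for a graph problem from two facts: its optimum does not grow under minors or contractions, and it is quadratic on grids. The application of the theory to kernelization is due to Fomin, Lokshtanov, Saurabh and Thilikos \cite{FLST}, who built on the work of Bodlaender et al.\ \cite{Meta}. They consider linear-separable problems definable in counting monadic second-order logic (CMSO), parameterized by the solution size $k$. A minor-bidimensional problem of this kind has a linear kernel on $H$-minor-free graphs for every $H$. A contraction-bidimensional one has a linear kernel when $H$ is an apex graph. In both cases, a graph with optimum $k$ is $\cO(k)$ vertices away from bounded treewidth.

This method cannot go beyond apex-minor-free graphs. A grid with a universal vertex has domination number one and unbounded treewidth. Linear kernels are nevertheless known in that setting for \textsc{Dominating Set}, \textsc{Connected Dominating Set} and several relatives \cite{FLSTdom,Drange,ER}, by arguments specific to those problems. The open question that ends \cite{FLST} asks for general conditions, logical and combinatorial, under which contraction-bidimensional problems have polynomial kernels on all $H$-minor-free graphs.

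We answer this question with the following conditions, which are defined formally in Section~\ref{sec:prelim}.
\begin{itemize}
\item The logic \SOL\ allows first-order statements about the whole graph and the solution $S$, preceded by set quantifiers over subsets of $S$. It can say, for example, that $S$ is dominating and connected.
\item A problem is \emph{locally separable} if two feasible solutions can be spliced, at a cost of $\cO(|X|+1)$, along any set $X$ that meets all \emph{short} paths between the two sides.
\item A problem is \emph{effective} if feasible solutions can be recognized, and one can be found, in polynomial time.
\end{itemize}
An \emph{annotated kernel} is an induced subgraph of the input with a constant number of labels, forming an equivalent instance of a fixed problem in the same logic. Our main result is the following.

\begin{theorem}\label{thm:main}
For every graph $H$, every effective, locally separable, \SOL-definable problem has an annotated kernel with $\cO(k)$ vertices on $H$-minor-free graphs.
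\end{theorem}

The problem need not be bidimensional, or even closed under contractions. The method also works when only a topological minor is excluded.

\begin{theorem}\label{thm:top}
Let $\Pi$ be a locally separable \SOL-definable minimization problem and let $H$ be a graph. Suppose that on $H$-topological-minor-free graphs one can find in polynomial time a feasible solution of size $(\OPT+2)^{\cO(1)}$, or report that there is no feasible solution. Then $\Pi$ has an annotated kernel with $k^{\cO(1)}$ vertices on these graphs.
\end{theorem}

\begin{corollary}\label{cor:plain}
In either theorem, suppose that $\Pi$ is $\mathsf{NP}$-hard on the class, and that its formula is the conjunction of a first-order formula and a polynomial-time testable CMSO property of $G[S]$. Then $\Pi$ has a polynomial kernel in the ordinary sense.
\end{corollary}

As far as we know, Theorem~\ref{thm:main} is the first logical meta-theorem for the parameter solution size that covers \textsc{Dominating Set} on every $H$-minor-free class. It gives linear annotated kernels for \textsc{Connected Distance-$d$ Dominating Set}, for every $d$, and for \textsc{Full-Degree Spanning Tree}. On these classes we know of no earlier exact polynomial kernel for the former problem with $d\ge2$, and of no earlier linear one for the latter.

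Our last theorem shows that the hypotheses of \cite{FLST} had to be changed.

\begin{theorem}\label{thm:neg}
There is a CMSO-definable, linear-separable, contraction-bidimensional problem that is $\mathsf{coNP}$-hard for $k=3$ on $K_9$-minor-free graphs. Hence it has no kernel of any size on this class, unless $\mathsf{P}=\mathsf{NP}$.
\end{theorem}

Theorem~\ref{thm:main} has two limitations. Its linear bound is for the annotated problem. Also, it does not contain the theorem of \cite{FLST}, since it does not apply to problems such as \textsc{Feedback Vertex Set}.

\paragraph{Overview of the proof.}
We leave the treewidth of the input alone and instead confine an optimum solution $S$ to a set of $\cO(k)$ vertices. Let $T$ be an approximate solution. Local separability gives an isoperimetric inequality: a part of $S$ that lies away from $T$ has size at most linear in its boundary. So, away from $T$, the solution grows exponentially with the radius. If a region has a boundary of size $b$, then $S$ is controlled by what lies within distance $\cO(\log b)$.

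At that distance, most of the boundary is hidden behind $\mathrm{polylog}(b)$ vertices. Repeating this argument at smaller and smaller radii, we reach a place where $S$ has only constantly many vertices, and there a piece of $S$ can be moved. This shows that a region with boundary $b$ needs only $b^{1+o(1)}$ candidate vertices. Separators then improve the total to $\cO(k)$. A second argument, by quantifier elimination, replaces the rest of the graph by $\cO(k)$ labelled vertices.

Section~\ref{sec:prelim} contains the definitions and the results that we quote. Section~\ref{sec:core} confines the solution, and Section~\ref{sec:logic} compresses the formula. Section~\ref{sec:final} derives the kernels and gives applications. Section~\ref{sec:neg} proves Theorem~\ref{thm:neg}.

\paragraph{Related results.}
\textsc{Dominating Set} and \textsc{Connected Dominating Set} have linear kernels on $H$-topological-minor-free graphs \cite{FLSTdom}. Distance-$d$ domination has a linear annotated kernel on classes of bounded expansion \cite{Drange}. See \cite{Eick} for nowhere dense classes and \cite{ER} for further domination and independence problems. Connected distance-$d$ domination has approximate kernels on sparse classes \cite{Eiben}. Already for $d=1$ it has no polynomial kernel on some class of bounded expansion, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ \cite{Drange}. Thus Corollary~\ref{cor:plain} does not extend to bounded expansion. The meta-theorems of \cite{Kim,Gaj} require a small modulator to bounded treewidth or treedepth.

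Several of our tools are borrowed. The analysis of local search by divisions follows \cite{MR,HQ}. Discarding one of many far-apart equivalent vertices is the method of Dawar and Kreutzer \cite{DK}. The use of Gaifman's theorem across a set meeting all short paths is as in \cite{PST}. The reduction in Section~\ref{sec:neg} adapts one of Brouwer and Veldman \cite{BV}. The main new step is the multi-scale argument of Section~\ref{sec:irr}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and separation.}
Graphs are finite and simple, and their vertices may carry labels from a fixed finite set. For disjoint $U,X\subseteq V(G)$, let $B_d(U,X)$ be the set of vertices at distance at most $d$ from $U$ in $G-X$. A set $X$ \emph{$r$-separates} $A$ from $B$ if every path of length at most $r$ from $A$ to $B$ contains a vertex of $X$, possibly as an end.

\paragraph{Problems and logic.}
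A \emph{problem} $\Pi$ is given by a predicate $\phi(G,S)$, which specifies the \emph{feasible} sets $S\subseteq V(G)$. An instance $(G,k)$ asks for a feasible set of size at most $k$ (minimization) or at least $k$ (maximization). Edge subset problems are encoded by subdividing all edges and labelling the new vertices. The problem is \emph{effective} if $\phi$ can be tested in polynomial time, and in polynomial time one can find a feasible set or report that there is none.

\begin{definition}[{\bf The logic}]
A \SOL\ formula has the form
\[
\phi(S)\;=\;Q_1C_1\subseteq S\ \cdots\ Q_nC_n\subseteq S\ \ \psi ,\qquad Q_i\in\{\exists,\forall\},
\]
where $\psi$ is a Boolean combination of atoms $|C_i|\equiv a \pmod m$ and of first-order sentences about $G$ with the additional unary predicates $S,C_1,\dots,C_n$.
\end{definition}

The first-order quantifiers range over all of $V(G)$. The logic is closed under Boolean combinations. It expresses every CMSO property of $G[S]$ that quantifies over vertices and vertex sets, since vertices of $S$ can be represented by singletons.

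An \emph{annotated kernel} for $\Pi$ consists of a \SOL-definable problem $\Pi'$ and a polynomial-time algorithm. Given $(G,k)$, the algorithm either decides it or returns an equivalent instance $(G',k)$ of $\Pi'$. Here $G'$ is an induced subgraph of $G$ with labels, from a fixed finite set, on vertices and on ordered pairs of adjacent vertices.

\begin{definition}[{\bf Local separability}]
A problem is \emph{locally separable} if there are integers $r,\sigma\ge1$ with the following property. Let $S,T$ be feasible sets in $G$, let $X\subseteq V(G)$, and let $A\subseteq(S\cup T)\setminus X$ be $r$-separated from $(S\cup T)\setminus A$ by $X$. Then some feasible set differs from
\[
(S\setminus A)\cup(T\cap A)
\]
in at most $\sigma(|X|+1)$ vertices.
\end{definition}

We need this property only for graphs of the class under consideration. It remains true when $r$ is increased.

\paragraph{Sparse graphs.}
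Given a linear order on $V(G)$, let $W_d[v]$ be the set of all $w$ for which there is a $v$--$w$ path of length at most $d$ whose smallest vertex is $w$. Put $W_d[X]=\bigcup_{v\in X}W_d[v]$. The smallest vertex of a path of length at most $d$ belongs to $W_d[v]$ for every vertex $v$ of that path.

\begin{proposition}[\cite{vdH}; see \cite{Nad} for the algorithm]\label{p:wcol}
For every $h$ there is $c$ such that, for a $K_h$-minor-free graph, one can compute in polynomial time an order with $|W_d[v]|\le(d+1)^c$ for all $v$ and all $d\ge1$.
\end{proposition}

\begin{proposition}[\cite{Fred}, with the separators of \cite{AST}]\label{p:div}
For every $h$ there is $c$ such that, for every $p\ge1$, every $K_h$-minor-free graph on $n$ vertices has at most $c(n/p+1)$ vertex sets, called regions, with the following properties. Every vertex and every edge lies within a region. Each region has at most $cp$ vertices, and at most $c\sqrt p$ of them lie in other regions.
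\end{proposition}

\begin{proposition}[\cite{GM}]\label{p:gm}
For every $h$ there is $c$ such that, for a $K_h$-topological-minor-free graph, one can compute in polynomial time a tree decomposition of adhesion at most $c$ in which every torso is $K_c$-minor-free or has at most $c$ vertices of degree greater than $c$.
\end{proposition}

\begin{proposition}[\cite{NO}]\label{p:uqw}
For all $h,d$ there is $s$, and for every $m$ there is then $N$, such that the following holds in every $K_h$-topological-minor-free graph. Any set of $N$ vertices has $m$ elements that are pairwise at distance greater than $d$ after the deletion of at most $s$ other vertices.
\end{proposition}

\paragraph{First-order logic.}
An \emph{expansion} of $G$ adds finitely many unary predicates and unary functions $f$, where each $f(v)$ is $v$ or a neighbour of $v$. Classes that exclude a topological minor have bounded expansion, so the second proposition below applies to them.

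\begin{proposition}[\cite{Gaif}]\label{p:gaif}
A first-order formula $\alpha(\bar y)$ of quantifier rank $q$ about labelled graphs is equivalent to a Boolean combination of sentences and of formulas evaluated in the subgraph induced by the vertices at distance at most $7^q$ from $\bar y$.
\end{proposition}

\begin{proposition}[\cite{DKT}; in this form \cite{Tor}]\label{p:qe}
Let $\cG$ be a class of bounded expansion, and let $\alpha(\bar x)$ be a first-order formula about expansions, with at least one free variable. There are a quantifier-free formula $\alpha'(\bar x)$ and a polynomial-time algorithm that extends any expansion of a graph in $\cG$ to an expansion in which $\alpha$ and $\alpha'$ define the same relation.
\end{proposition}

\section{Confining an optimum solution}\label{sec:core}

Fix a locally separable problem with a \SOL\ formula $\phi$, and let $q$ bound the quantifier rank of its first-order sentences. We increase $r$ so that $r\ge7^q$. All graphs in this section are $K_h$-topological-minor-free and have a feasible set. We speak of the \emph{minor-free case} when they are also $K_h$-minor-free. Constants depend only on $h$ and the problem.

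\subsection{Separating short paths}

\begin{lemma}\label{l:div}
In the minor-free case there is a constant $c$ such that, for all $Z\subseteq V(G)$ and $p\ge1$, there are pairwise disjoint sets $R_1,\dots,R_m\subseteq Z$ and sets $X_i\subseteq V(G)\setminus R_i$ with the following properties.
\begin{enumerate}
\item $|R_i|,|X_i|\le cp$, and $X_i$ $r$-separates $R_i$ from $Z\setminus R_i$.
\item $Z\subseteq\bigcup_i(R_i\cup X_i)$.
\item $E:=\sum_i(|X_i|+1)\le c(|Z|/\sqrt p+\sqrt p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the order of Proposition~\ref{p:wcol}. For $z\in Z$ and $w\in W_r[z]$, fix a path $P_{z,w}$ that witnesses this membership. The union $G_0$ of these paths contains $Z$ and has $\cO(|Z|)$ vertices. Apply Proposition~\ref{p:div} to $G_0$. Let $V_i$ be the regions, and let $D_i$ be the part of $V_i$ that lies in other regions. Put $X_i=W_r[D_i]$ and $R_i=(Z\cap V_i)\setminus X_i$. Since $D_i\subseteq X_i$, only the separation property needs a proof.

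Consider a path of length at most $r$ from $z\in R_i$ to $z'\in Z\setminus R_i$, and let $w$ be its smallest vertex. We may assume $z'\notin X_i$, so $z'\notin V_i$. The connected subgraph $P_{z,w}\cup P_{z',w}$ of $G_0$ then contains a vertex $u\in D_i$. Hence $w\in W_r[u]\subseteq X_i$.
\end{proof}

In the next lemma the radius is not a constant, and the dependence on it matters.

\begin{lemma}\label{l:sep}
There is a constant $c$ such that, given $G$, $X\subseteq V(G)$ and $d\ge2$, one can compute in polynomial time a family of at most $g(d)(|X|+1)$ sets, each of size at most $d^c$, such that every vertex is $d$-separated from $X$ by one of them. Here $g(d)=d^c$ in the minor-free case and $g(d)=c^d$ in general.
\end{lemma}

\begin{proof}
In the minor-free case, take the order of Proposition~\ref{p:wcol}. The family consists of $\emptyset$ and the sets $W_{2d+1}[y]$ for $y\in W_d[X]$. We show that every \emph{clique} $K$ is $d$-separated from $X$ by a member. The set $I=W_d[K]\cap W_d[X]$ contains the smallest vertex of every $K$--$X$ path of length at most $d$. Suppose that $I\neq\emptyset$, and let $y$ be its largest element. For $y'\in I$, the two witnessing paths and at most one edge of $K$ form a walk from $y$ to $y'$. It has length at most $2d+1$, and its smallest vertex is $y'$. Thus $I\subseteq W_{2d+1}[y]$.

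The statement about cliques also holds, with $2^{\cO(d)}(|X|+1)$ sets, in a graph where the set $Q$ of vertices of degree greater than $c_0$ has size at most $c_0$. Use $Q$, and the sets $N[u]$ for all $u\in B_d(X\setminus Q,Q)$. If $Q$ does not $d$-separate $K$ from $X$, then $K$ contains such a vertex $u$, and $K\subseteq N[u]$.

In general, take the decomposition of Proposition~\ref{p:gm} and root it. Assign each $x\in X$ to a node whose bag contains it. Mark these nodes, the root, and all their lowest common ancestors. There are $\cO(|X|+1)$ marked nodes. Each component of the unmarked part of the tree is adjacent to at most two marked nodes, and $\cO(|X|)$ components are adjacent to two. For each of the latter, put the union of its two adhesion sets into the family. This set separates all vertices in the bags of the component from $X$.

For a marked node $t$, let $X_t$ consist of the vertices assigned to $t$ and the adhesion sets of those tree edges at $t$ that lead towards other marked nodes. Then $\sum_t|X_t|=\cO(|X|)$. Add the family constructed above for $X_t$ in the torso of $t$.

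Every vertex $v$ not yet treated lies in the bag of a marked node $t$, or in a bag of a component adjacent only to $t$. Let $K$ be $\{v\}$ in the first case and the adhesion set of that component in the second. Then $K$ is a clique of the torso of $t$. Any $v$--$X$ path of length at most $d$ contains the vertices of a $K$--$X_t$ path of length at most $d$ in that torso. So the member that works for $K$ also works for $v$.
\end{proof}

\subsection{Anchors}

\begin{definition}[{\bf Anchor and core}]
A set $T$ is a \emph{$\tau$-anchor} if the following holds for every optimum solution $S$ and every $X\subseteq V(G)$. Whenever $X$ $r$-separates a set $A\subseteq S\setminus(T\cup X)$ from $(S\cup T)\setminus A$, we have
\[
|A|\le\tau(|X|+1).
\]
A \emph{core} is a set that contains $T$ and some optimum solution.
\end{definition}

\begin{lemma}\label{l:anchor}
For a minimization problem, every feasible set is a $\sigma$-anchor. For an effective problem in the minor-free case, one can compute in polynomial time a feasible $\tau$-anchor $T$, where $\tau$ is a constant. For minimization, this set also satisfies $|T|\le2\,\OPT+\cO(1)$.
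\end{lemma}

\begin{proof}
Let $T$ be feasible and let $S,X,A$ be as in the definition. Local separability gives a feasible set of size at most $|S|-|A|+\sigma(|X|+1)$. This proves the first statement.

For the second, let $c$ be the constant of Lemma~\ref{l:div} and put $p=\lceil3c(\sigma+1)\rceil^2$. In that lemma we then have $(\sigma+1)E\le|Z|/3+\cO(1)$. By local search, find a feasible $T$ that cannot be improved by changing at most $cp+\sigma(2cp+1)$ vertices. Let $S$ be an optimum solution.

For minimization, apply Lemma~\ref{l:div} to $Z=S\cup T$. Some feasible set differs from $(T\setminus R_i)\cup(S\cap R_i)$ in at most $\sigma(|X_i|+1)$ vertices, and it does not improve on $T$. Hence $|T\cap R_i|\le|S\cap R_i|+\sigma(|X_i|+1)$. Summing gives
\[
|T|\le|S|+(\sigma+1)E\le|S|+\tfrac13(|S|+|T|)+\cO(1),
\]
as required.

For maximization, let $X,A$ be as in the definition of an anchor, and apply Lemma~\ref{l:div} to $Z=A\cup X$. Put $A_i=A\cap R_i$ and $X_i'=X_i\cup(X\cap R_i)$. A path of length at most $r$ from $A_i$ to $(S\cup T)\setminus A_i$ contains a vertex of $X\cup(A\setminus A_i)$. If this vertex lies in $R_i$, it lies in $X'_i$. Otherwise the path meets $X_i$. So $X_i'$ $r$-separates $A_i$ from $(S\cup T)\setminus A_i$.

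Therefore some feasible set differs from $T\cup A_i$ in at most $\sigma(|X_i'|+1)$ vertices. It does not improve on $T$, so $|A_i|\le\sigma(|X'_i|+1)$. Summing gives
\[
|A|\le(\sigma+1)E+\sigma|X|\le\tfrac13(|A|+|X|)+\sigma|X|+\cO(1).
\]
Thus $|A|=\cO(|X|+1)$.
\end{proof}

\subsection{Finding an irrelevant vertex}\label{sec:irr}

We first show that a small isolated piece of a solution can be moved. Two tuples have the same \emph{$q'$-type} if they satisfy the same first-order formulas of quantifier rank at most $q'$. For fixed $q'$ and fixed tuple length there are finitely many types, and they can be computed in polynomial time.

\begin{lemma}\label{l:swap}
For every $\mu$ there is $q'$ with the following property. Let $\bar x$ enumerate a set $X$ of fewer than $h$ vertices, and let $S_0\subseteq V(G)$. Let $\bar a$ and $\bar a'$ enumerate sets $P,P'\subseteq V(G)\setminus X$ of equal size at most $\mu$, each $r$-separated from $S_0$ by $X$. If $(\bar a,\bar x)$ and $(\bar a',\bar x)$ have the same $q'$-type in $G$, then $S_0\cup P$ is feasible if and only if $S_0\cup P'$ is.
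\end{lemma}

\begin{proof}
Both $P$ and $P'$ are disjoint from $S_0$. The bijection $S_0\cup P\to S_0\cup P'$ that fixes $S_0$ and sends $\bar a$ to $\bar a'$ preserves cardinalities of subsets. It therefore suffices to show that each first-order sentence in $\phi$ has the same value for corresponding choices of $C_1,\dots,C_n$.

Fix such a choice. Record $S_0$ and the sets $C_i\cap S_0$ as new labels, and express membership in $C_i\cap P$ by equalities with entries of $\bar a$. The sentence becomes a formula $\alpha(\bar a)$ of rank at most $q$, and we must compare $\alpha(\bar a)$ with $\alpha(\bar a')$. Now delete $X$ and record the neighbourhood of each of its vertices as a label. Replace every quantifier by a quantifier over $G-X$ together with a case distinction over $X$. This does not increase the rank.

Apply Proposition~\ref{p:gaif} in $G-X$. The resulting sentences do not depend on the tuple. The local formulas see no vertex of $S_0$, since $r\ge7^q$. They can therefore be rewritten as formulas about $(\bar a,\bar x)$, or $(\bar a',\bar x)$, in the original graph $G$. Only finitely many formulas arise over all choices. Let $q'$ be their largest rank.
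\end{proof}

For the rest of this subsection, fix a $\tau$-anchor $T$, where $\tau\geq1$ is a constant integer, and a core $Z$. Fix also disjoint sets $R\subseteq Z\setminus T$ and $Y\subseteq V(G)$ such that $Y$ $r$-separates $R$ from $Z\setminus R$.

\begin{definition}[{\bf Light pair}]
Let $X\subseteq V(G)$ and $U\subseteq R\setminus X$. The pair $(U,X)$ is \emph{$(d,M)$-light} if $B_d(U,X)\cap Y=\emptyset$ and $|S\cap R\cap B_d(U,X)|\le M$ for every optimum solution $S\subseteq Z$.
\end{definition}

Applying the anchor inequality to $S\cap R$ shows that $(R,Y)$ is $(d,\tau(|Y|+1))$-light for every $d$. For any light pair we have the following consequence of the choice of $Y$:
\begin{equation}\label{eq:stay}
\text{a path of length at most $r$ inside $B_d(U,X)$ from $R$ to $Z$ ends in $R$.}
\end{equation}

The next lemma says that, at the price of halving the radius, the bound $M$ can be replaced by one that depends only on $|X|$.

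\begin{lemma}\label{l:grow}
There is a constant $\kappa$ such that every $(d,M)$-light pair $(U,X)$ with $d\ge\kappa\log(M+2)$ is $(\lfloor d/2\rfloor,\,2\tau(|X|+1))$-light.
\end{lemma}

\begin{proof}
Let $S\subseteq Z$ be an optimum solution. Put $A_j=S\cap R\cap B_j(U,X)$ and $s_j=|A_j|$. Let $j+r\le d$. A path of length at most $r$ in $G-X$ from $A_j$ to $S\cup T$ stays inside $B_{j+r}(U,X)$. By \eqref{eq:stay} it ends in $R$, and hence in $A_{j+r}$, because $R\cap T=\emptyset$. So $X\cup(A_{j+r}\setminus A_j)$ $r$-separates $A_j$ from $(S\cup T)\setminus A_j$. As $T$ is an anchor,
\[
s_j\le\tau(|X|+1)+\tau(s_{j+r}-s_j).
\]
Suppose that $s_{\lfloor d/2\rfloor}>2\tau(|X|+1)$. Then $s_{j+r}\ge(1+\frac1{2\tau})s_j$ whenever $\lfloor d/2\rfloor\le j\le d-r$. It follows that $M\ge s_d\ge(1+\frac1{2\tau})^{\lfloor d/(2r)\rfloor}$. For large enough $\kappa$ this is impossible.
\end{proof}

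\begin{lemma}\label{l:irr}
There is a nondecreasing function $\lambda\ge1$, with $\lambda(b)=b^{o(1)}$ in the minor-free case and $\lambda(b)=b^{\cO(1)}$ in general, such that the following holds. If $|R|\ge(|Y|+1)\lambda(|Y|)$, then one can find in polynomial time a vertex $v\in R$ such that $Z\setminus\{v\}$ is a core.
\end{lemma}

\begin{proof}
Let $c$ and $g$ be as in Lemma~\ref{l:sep}, and put $\mu=2\tau h$. Fix an even constant $d_0\ge2\mu r$ such that
\[
d\ge\kappa\log\big(2\tau((2d)^c+1)+2\big)\qquad\text{for all }d\ge d_0.
\]
Put $d_i=2^id_0$, and let $n\ge1$ be least with $d_n\ge\kappa\log(\tau(|Y|+1)+2)$. Define $M_n=\tau(|Y|+1)$, and $M_i=2\tau(d_{i+1}^c+1)$ for $i<n$. Then $d_i\ge\kappa\log(M_i+2)$ for all $i\le n$.

\medskip\noindent\emph{Step 1: descending to constant radius.}
For $i=n,\dots,0$ we construct a $(d_i,M_i)$-light pair $(U_i,X_i)$, beginning with $(U_n,X_n)=(R,Y)$. Given $(U_i,X_i)$ with $i\ge1$, apply Lemma~\ref{l:sep} to $X_i$ and $d_i$. Let $X_{i-1}$ be a member of the family that $d_i$-separates the largest number of vertices of $U_i$ from $X_i$. Let $U_{i-1}$ consist of those vertices, except for the ones in $X_{i-1}$.

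The set $B_{d_i}(U_{i-1},X_{i-1})$ avoids $X_i$, so it is contained in $B_{d_i}(U_i,X_i)$. Hence the new pair is $(d_i,M_i)$-light. Since $|X_{i-1}|\le d_i^c$, Lemma~\ref{l:grow} shows that it is $(d_{i-1},M_{i-1})$-light. Moreover,
\[
|U_{i-1}|\ge\frac{|U_i|}{g(d_i)(|X_i|+1)}-d_i^c .
\]
Step 2 will need $|U_0|\ge N$ for a constant $N$. This is guaranteed if $|R|\ge(|Y|+1)\lambda(|Y|)$, where
\[
\lambda(|Y|)=N\prod_{i=1}^n g(d_i)\,d_i^{\,c'}
\]
for a suitable constant $c'$. We have $d_n=\cO(\log(|Y|+2))$ and $n=\cO(\log d_n)$. So the product is $2^{\cO(\log^2d_n)}$ in the minor-free case and $2^{\cO(d_n)}$ in general. This gives the stated bounds on $\lambda$.

\medskip\noindent\emph{Step 2: reducing the separator to fewer than $h$ vertices.}
The size of $X_0$ is bounded by a constant. Apply Proposition~\ref{p:uqw} to $U_0$ in $G-X_0$, with distance $2d_0$. We obtain a set $X'$ of constant size and many vertices $u\in U_0\setminus X'$ whose balls $D(u)=B_{d_0}(\{u\},X_0\cup X')$ are pairwise disjoint. These can be found by exhaustive search.

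By the pigeonhole principle, there is a large set $U$ of these vertices whose balls all have the same set $X$ of neighbours in $X_0\cup X'$. By choosing $N$ large, we can make $|U|$ exceed any prescribed constant. Once $|U|\ge\binom h2$, we have $|X|<h$. Otherwise we could join each pair among $h$ vertices of $X$ through its own ball, which would give a subdivision of $K_h$.

For $u\in U$ we have $B_{d_0}(\{u\},X)=D(u)\subseteq B_{d_0}(U_0,X_0)$. So $(U,X)$ is $(d_0,M_0)$-light. By Lemma~\ref{l:grow} it is $(d_0/2,\mu)$-light, and hence $(\mu r,\mu)$-light.

\medskip\noindent\emph{Step 3: moving a piece of the solution.}
Let $\bar x$ enumerate $X$, and let $q'$ be given by Lemma~\ref{l:swap} for $\mu$. Add $R$ to $G$ as a label. Choose a constant $q''$ large enough to express every statement of the following form about $(v,\bar x)$:
\begin{quote}
there is a tuple $\bar a$ of $m$ distinct vertices of $R\cap B_j(\{v\},X)$ such that $(\bar a,\bar x)$ has a given $q'$-type in the original graph,
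\end{quote}
where $m\le\mu$ and $j\le\mu r$. As $U$ is large, it contains distinct $v_0,\dots,v_\mu$ such that all tuples $(v_i,\bar x)$ have the same $q''$-type. We return $v_0$.

Let $S\subseteq Z$ be an optimum solution, and suppose that $v_0\in S$. The balls $B_{\mu r}(\{v_i\},X)$ are disjoint, and together they contain at most $\mu-1$ vertices of $S\cap R$ other than $v_0$. So for some $i\ge1$ the ball around $v_i$ contains no vertex of $S\cap R$. Likewise, for some $j\in\{0,r,\dots,(\mu-1)r\}$, the set $B_{j+r}(\{v_0\},X)\setminus B_j(\{v_0\},X)$ contains no vertex of $S\cap R$.

Put $P=S\cap R\cap B_j(\{v_0\},X)$ and $S_0=S\setminus P$. By \eqref{eq:stay}, $X$ $r$-separates $P$ from $S_0$. The equality of types gives a set $P'\subseteq R\cap B_j(\{v_i\},X)$ with $|P'|=|P|$ that has the same $q'$-type as $P$ over $\bar x$, for suitable enumerations. By \eqref{eq:stay} and the choice of $i$, the set $X$ also $r$-separates $P'$ from $S_0$. Lemma~\ref{l:swap} shows that $S_0\cup P'$ is feasible. It has size $|S|$ and is contained in $Z\setminus\{v_0\}$.
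\end{proof}

\subsection{A small core}

We can now prove our first technical result.

\begin{theorem}\label{thm:core}
Given $G$ and a $\tau$-anchor $T$, where $\tau$ is a constant, one can compute in polynomial time a core of size $(|T|+2)^{\cO(1)}$. In the minor-free case one can compute a core of size $\cO(|T|+1)$.
\end{theorem}

\begin{proof}
Start with $Z=V(G)$. For the first statement, apply Lemma~\ref{l:irr} with $R=Z\setminus T$ and $Y=T$ for as long as possible.

For the second, let $c$ be the constant of Lemma~\ref{l:div}. Since $\lambda(b)=b^{o(1)}$, there is a constant $p$ such that $\Lambda=\lambda(2cp)$ satisfies $c(1+\Lambda)\le\sqrt p/2$. Search exhaustively for sets $R$ and $Y$, each of size at most $2cp$, to which Lemma~\ref{l:irr} applies. Remove the resulting vertex from $Z$, and repeat.

When no such sets remain, apply Lemma~\ref{l:div} to $Z$. The set $Y_i=X_i\cup(R_i\cap T)$ $r$-separates $R_i\setminus T$ from the rest of $Z$. Hence $|R_i\setminus T|<(|Y_i|+1)\Lambda$ for every $i$. Summing gives
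\[
|Z|\le|T|+E+\Lambda(E+|T|)\le\tfrac12|Z|+\cO(|T|+1).\qedhere
\]
\end{proof}

\section{Compressing the formula}\label{sec:logic}

Feasibility of a subset of the core still depends on the whole graph. Our second technical result removes this dependence.

\begin{theorem}\label{thm:compress}
Let $\cG$ be a class of bounded expansion and let $\phi$ be a \SOL\ formula. There are a \SOL\ formula $\phi'$ and a polynomial-time algorithm with the following property. Given $G\in\cG$ and a nonempty $Z\subseteq V(G)$, it returns a labelled induced subgraph $G'$ with $Z\subseteq V(G')$ and $|V(G')|=\cO(|Z|)$, such that
\[
G\models\phi(S)\iff G'\models\phi'(S)\qquad\text{for every }S\subseteq Z.
\]
The formula $\phi'$ is obtained by replacing the first-order sentences in $\phi$ by other first-order sentences.
\end{theorem}

\begin{proof}
Write $C_0=S$. We refer to $C_0,\dots,C_n$ as the \emph{set variables}; they range over subsets of $Z$. Orient $G$ with bounded out-degree, and express adjacency by the functions that list the out-neighbours. Every atom is then a unary predicate applied to a term, or an equality of two terms.

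Call a formula \emph{bounded} if each of its quantifiers is restricted to a predicate of the expansion that has $\cO(|Z|)$ elements.

\medskip\noindent\emph{Claim:} For every first-order formula $\alpha(\bar x)$ with set variables, there is a bounded formula $\alpha^*(\bar x)$, independent of $G$ and $Z$, that is equivalent to $\alpha$ in an expansion computable in polynomial time. The equivalence holds for all tuples $\bar x$ in $V(G)$ and all values of the set variables.

\medskip\noindent\emph{Proof of Claim:}
We use induction, keeping a dummy free variable so that Proposition~\ref{p:qe} always applies. Atoms and Boolean connectives need no work. Consider $\exists x\,\alpha(x,\bar x)$, where $\alpha^*$ has been constructed. Let $L$ consist of $Z$ and the values of all terms of $\alpha^*$ on all elements of the predicates that bound its quantifiers. Then $|L|=\cO(|Z|)$. Add $L$ as a predicate.

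Let $t_1(x),\dots,t_m(x)$ be the terms in $x$ that occur in $\alpha^*$. An atom containing $x$ is of one of two kinds:
\begin{enumerate}
\item it contains no set variable and no bound variable;
\item it has the form $C_j(t_i(x))$, or the form $t_i(x)=t(y)$ with $y$ bound.
\end{enumerate}
An atom of the second kind is false whenever $t_i(x)\notin L$.

Let $\theta$ be a truth assignment to the atoms of the first kind, and let $I\subseteq\{1,\dots,m\}$. Obtain $\alpha_{\theta,I}(\bar z,\bar x)$ from $\alpha^*$ as follows. Replace the atoms of the first kind by their values under $\theta$. In an atom of the second kind, replace $t_i(x)$ by a new variable $z_i$ if $i\in I$, and replace the atom by false otherwise. Put
\[
\beta_{\theta,I}(\bar z,\bar x)=\exists x\,\Big(\theta\text{ holds}\ \wedge\bigwedge_{i\in I}t_i(x)=z_i\ \wedge\bigwedge_{i\notin I}t_i(x)\notin L\Big).
\]
Then $\exists x\,\alpha$ is equivalent to
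\[
\bigvee_{\theta,I}\ \exists\bar z\in L\ \big(\alpha_{\theta,I}(\bar z,\bar x)\wedge\beta_{\theta,I}(\bar z,\bar x)\big).
\]
The formulas $\beta_{\theta,I}$ contain no set variables. By Proposition~\ref{p:qe}, they become quantifier-free in a further expansion, which does not depend on the values of these variables. The resulting formula is bounded. This proves the claim.

\medskip
Apply the claim to all first-order sentences of $\phi$, in a common expansion, and quantify the dummy variable over $Z$. Let $V'$ consist of the elements of all bounding predicates, including $Z$, and the values on them of all terms and subterms that occur. Then $|V'|=\cO(|Z|)$, and evaluating the bounded sentences never leaves $V'$.

Take $G'=G[V']$. Record the predicates by vertex labels, and record $f(v)=w\neq v$ by a label on the ordered pair $(v,w)$. A vertex with no such outgoing label for $f$ is read as a fixed point of $f$. The bounded sentences translate into first-order sentences about $G'$. The set quantifiers and counting atoms of $\phi$ are left unchanged.
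\end{proof}

\section{Proofs of the main theorems and applications}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The input is $K_h$-minor-free for $h=|V(H)|$. If it has no feasible set, we answer no. Otherwise compute $T$ by Lemma~\ref{l:anchor}. For minimization, answer no if $|T|$ exceeds the bound $2k+\cO(1)$ of that lemma. For maximization, answer yes if $|T|\ge k$. In the remaining cases $|T|=\cO(k+1)$.

Theorem~\ref{thm:core} gives a core $Z$ of size $\cO(k+1)$, which we may take to be nonempty. Apply Theorem~\ref{thm:compress}, and let $\Pi'$ be the problem defined by ``$S\subseteq Z$ and $\phi'(S)$'', where $Z$ is a label. Its feasible sets in $G'$ are exactly the feasible sets of $G$ that lie in $Z$. One of these is optimum, so the instances are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Run the assumed algorithm. Either it shows that the answer is no, or it returns a feasible $T$ of size $(k+2)^{\cO(1)}$. By Lemma~\ref{l:anchor}, $T$ is a $\sigma$-anchor. Apply Theorems~\ref{thm:core} and~\ref{thm:compress} as above.
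\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plain}]
Apply Theorem~\ref{thm:compress} only to the first-order conjunct. The other conjunct can be kept, since $G'[S]=G[S]$ for $S\subseteq Z$. The resulting problem $\Pi'$ belongs to $\mathsf{NP}$. A polynomial-time reduction from $\Pi'$ to $\Pi$ on the class turns the annotated kernel into an ordinary one of polynomial size.
\end{proof}

The hypotheses are usually quick to verify, as the following examples show.

\begin{proposition}\label{p:ex}
Fix $d\ge1$ and a finite family $\mathcal F$ of connected graphs. The following problems are effective, locally separable and \SOL-definable.
\begin{enumerate}
\item \textsc{Distance-$d$ Dominating Set}: minimize $|S|$ so that every vertex is within distance $d$ of $S$.
\item \textsc{Connected Distance-$d$ Dominating Set}: the same, with $G[S]$ connected.
\item \textsc{$d$-Scattered Set}: maximize $|S|$ so that all distances between vertices of $S$ exceed $d$.
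\item \textsc{$\mathcal F$-Hitting}: minimize $|S|$ so that $S$ meets all subgraphs, or all induced subgraphs, isomorphic to a member of $\mathcal F$.
\item \textsc{Full-Degree Spanning Tree}: maximize $|S|$ so that the edges incident with $S$ form a forest.
\end{enumerate}
\end{proposition}

\begin{proof}
Effectiveness is clear, and so is definability in the first four cases. In the fifth, $S$ is infeasible exactly when there is a nonempty $C\subseteq S$ such that each $a\in C$ has two neighbours, each of which lies in $C$ or has a neighbour in $C\setminus\{a\}$. For local separability, put $S^\circ=(S\setminus A)\cup(T\cap A)$.

(1) Take $r=2d$. A vertex $v$ is within distance $d$ of some $s\in S$ and some $t\in T$. If neither lies in $S^\circ$, then $s\in A$ and $t\notin A$. So $X$ meets the union of the two shortest paths from $v$. Hence $S^\circ\cup X$ is feasible.

(2) Again $r=2d$, and $S^\circ\cup X$ is dominating at distance $d$. Every edge from $A$ to $(S\cup T)\setminus A$ ends in $X$. So each component of $G[S\setminus A]$ meets $X$, unless $S\cap A=\emptyset$. Each component of $G[T\cap A]$ has a neighbour in $X$, unless $T\subseteq A$. Therefore $S^\circ\cup X$ induces at most $|X|+2$ components. The graph $G$ is connected, so as long as there are several components, two of them are at distance at most $2d+1$. Adding at most $2d(|X|+1)$ vertices restores connectivity.

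(3) Take $r=d$, and remove from $S^\circ$ all vertices within distance $\lfloor d/2\rfloor$ of $X$. There are at most $2|X|$ of them. A path of length at most $d$ between two vertices of $S^\circ$ joins $T\cap A$ to $S\setminus A$. It meets $X$, so one of its ends has been removed.

(4) Let $r$ be the largest order of a member of $\mathcal F$. A copy that avoids $X$ contains some $s\in S$ and $t\in T$, and either both or neither lie in $A$. So $S^\circ\cup X$ is feasible.

(5) Take $r=2$. The edges incident with $S\setminus(A\cup X)$ form a forest, and so do those incident with $T\cap A$. These forests share only vertices of $X$. Hence at most $|X|$ edges meet all cycles of their union. Remove $X$ and the ends of these edges from $S^\circ$.
\end{proof}

Thus all five problems have linear annotated kernels on $H$-minor-free graphs.

Problem (2) also satisfies the hypothesis of Theorem~\ref{thm:top}: take the constant-factor approximation for (1) from \cite{Dv}, and connect its output as in the proof above. Problem (2) is $\mathsf{NP}$-hard on planar graphs. For $d=1$ see \cite{GJ}, and for larger $d$ attach a path of length $d-1$ to every vertex. So it has an ordinary polynomial kernel on $K_h$-minor-free graphs and on $K_h$-topological-minor-free graphs, for every $h\ge5$.

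\section{The original hypotheses do not suffice}\label{sec:neg}

We recall the definitions of \cite{FLST} for a minimization problem. It is \emph{contraction-bidimensional} if $\OPT$ does not increase under contractions and is $\Omega(k^2)$ on $\Gamma_k$. Here $\Gamma_k$ is the triangulated $k\times k$ grid with one corner joined to the whole border. It is \emph{linear-separable} if
\[
\big|\,|S\cap L|-\OPT(G[L])\,\big|=\cO(t)
\]
for every optimum solution $S$ and every $L\subseteq V(G)$, where $t=|\partial L|$ and $\partial L$ is the set of vertices of $L$ with a neighbour outside $L$.

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Call a component \emph{long} if it can be contracted to the path on six vertices. A set $S$ is feasible if it is dominating, and every long component contains a vertex $s\in S$ such that $S\setminus\{s\}$ is still dominating. This is CMSO-definable. Writing $\gamma$ for the domination number and $\ell$ for the number of long components, we have
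\[
\OPT(G)=\gamma(G)+\ell(G).
\]
Neither term increases under contractions. All vertices of $\Gamma_k$ but one have bounded degree, and that one has degree $\cO(k)$. So $\gamma(\Gamma_k)=\Omega(k^2)$, and the problem is contraction-bidimensional.

An optimum solution consists of a minimum dominating set $D$ and one more vertex in each long component. The set $(D\cap L)\cup\partial L$ dominates $G[L]$. Any dominating set of $G[L]$, together with $(D\setminus L)\cup\partial L$, dominates $G$. Hence $|D\cap L|$ and $\gamma(G[L])$ differ by at most $t$. At most $t$ components of $G$ meet both $L$ and its complement, and at most $t$ components of $G[L]$ are not components of $G$. So the problem is linear-separable, with error at most $2t$.

We reduce from \textsc{Planar Monotone 3-SAT}, which is $\mathsf{NP}$-complete \cite{dBK}. Each clause has only positive or only negative literals, and the variable--clause incidence graph is planar. Add to this graph a path $p_1p_2\dots p_6$. Join $p_2$ to all positive clauses, $p_5$ to all negative clauses, and both $p_3$ and $p_4$ to all variables. Call the result $G$.

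Deleting $p_2,\dots,p_5$ leaves a planar graph, so $G$ is $K_9$-minor-free. The set $\{p_2,p_3,p_5\}$ is dominating. Two vertices cannot dominate $p_1$, $p_6$ and a variable, so $\gamma(G)=3$. It remains to prove that $G$ is long exactly when the formula is satisfiable.

Given a satisfying assignment, contract the true variables and the positive clauses into $p_3$, and the false variables and the negative clauses into $p_4$. This yields the path.

Conversely, let $V_1,\dots,V_6$ be the branch sets of a contraction to the path. The only two vertices of $G$ at distance at least five are $p_1$ and $p_6$. Up to reversal, therefore, $V_1=\{p_1\}$, $V_6=\{p_6\}$, and $p_i\in V_i$ for all $i$. Every variable lies in $V_3\cup V_4$; call it true if it lies in $V_3$. A positive clause lies in $V_2\cup V_3$. If it lies in $V_2$, then all its variables are true. If it lies in $V_3$, then it has a true variable, because $V_3$ is connected. Negative clauses are symmetric.

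Thus $\OPT(G)\le3$ if and only if the formula is unsatisfiable. A kernel would decide this in polynomial time.
\end{proof}

\section{Conclusion}

\noindent\textbf{Local separability and bidimensionality.}
The theorem of \cite{FLST} allows all of CMSO, and needs bidimensionality to bound the treewidth. Theorem~\ref{thm:main} allows unbounded treewidth, and needs solutions to interact over bounded distances. Theorem~\ref{thm:neg} shows that on general $H$-minor-free classes some hypothesis beyond those of \cite{FLST} is necessary. We do not claim that ours are the weakest possible.

\medskip\noindent\textbf{Running time.}
We used exhaustive search over sets of constant size. The exponent of the running time therefore depends on $H$ and on the problem, and we have not tried to optimize it.

\medskip\noindent\textbf{Open questions.}
Does \textsc{Connected Distance-$d$ Dominating Set} have a linear kernel without annotations on $H$-minor-free graphs? Must the exponent in Theorem~\ref{thm:top} depend on the problem? Finally, is there a common generalization of Theorem~\ref{thm:main} and the theorem of \cite{FLST}? A natural test case is the problem of finding a smallest $S$ such that $G-N[S]$ is a forest.

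\end{document}
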